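\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\TR}{TR}
\newcommand{\ess}{\mathsf{S}}

\begin{document}

\title[A short proof of the Grishkov--Zusmanovich theorem]
{Lie algebras of absolute toral rank $2$ in characteristic $2$.
A short proof of the Grishkov--Zusmanovich theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short self-contained proof that a simple Lie algebra of absolute toral
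rank $2$ over an algebraically closed field of characteristic $2$ is
$3$-dimensional if it has a Cartan subalgebra of toral rank $1$. The proof counts
eigenvalues, and needs no cohomology, deformation theory, or classification
results.
\end{abstract}

\maketitle

\section*{Introduction}

This note gives an elementary proof of the main theorem of Grishkov and
Zusmanovich \cite[Theorem 5.1]{GZ}: the $3$-dimensional simple Lie algebra $\ess$
is the only simple Lie algebra of absolute toral rank $2$ with a Cartan
subalgebra of toral rank $1$.

All algebras and modules below are finite-dimensional over an algebraically
closed field $K$ of characteristic $2$.

Simple Lie algebras over $K$ have not been classified. Skryabin \cite{Sk} showed
that none of them has absolute toral rank $1$, and Grishkov \cite{G} later
shortened the proof. The next case, absolute toral rank $2$, is part of Problem~1
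in the survey of Premet and Strade \cite{PS}, and the theorem of \cite{GZ} is a
step in its solution announced by Grishkov and Premet.

The proof in \cite{GZ}, the only earlier one known to us, has two stages. The
first is Skryabin's description \cite[Theorem 6.3]{Sk} of the simple Lie algebras
with a Cartan subalgebra of toral rank $1$. Combined with his result on absolute
toral rank $1$ and with the known toral ranks of Zassenhaus and Hamiltonian
algebras, it reduces the question to filtered deformations of certain extensions
of the current algebra $\ess \otimes \mathcal O_1(2)$. In the second stage these
deformations are found by computing second cohomology and Massey brackets. The
simple ones turn out to be $15$-dimensional, and a $3$-dimensional torus is found
from their multiplication table.

We dispense with both stages. Absolute toral rank $2$ is used only through the
following consequence: no element of the $2$-envelope has more than three
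distinct nonzero eigenvalues. Our main tool is that, in any Lie algebra, a single
relation
$$
(\ad e)^{2m} f = e \ne 0
$$
produces an element of the $2$-envelope with at least $2m+1$ distinct nonzero
eigenvalues. So this relation is forbidden for $m=2$, and for $m=1$ it is
forbidden in the centralizer of a nonzero semisimple element. These two
restrictions leave only $\ess$. Nothing deeper than Engel's theorem and Schur's
lemma is assumed, and the result on absolute toral rank $1$ comes out as a
corollary.

Some of the ingredients are old. Passing to the graded algebra defined by a
maximal subalgebra is the classical method of the subject; see \cite{Wi},
\cite{We}, \cite{Sk}. Lemma~\ref{lem-nu} adapts familiar properties of toral
rank, part (iii) being a version of \cite[Theorem 5.1]{Sk} and
\cite[Theorem 1.4.6]{St}. Two structural facts which we prove directly, in Step~2
of Proposition~\ref{prop-graded} and Step~4 of Theorem~\ref{th-main}, correspond
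to features of Skryabin's description, and we claim no novelty for them.

The note is organized as follows. \S\ref{sec-prelim} sets up the count of
eigenvalues and the notation for graded algebras. The main tool is established in
\S\ref{sec-zass} and applied to graded algebras in \S\ref{sec-graded}. The
theorem is proved in \S\ref{sec-main}. In \S\ref{sec-15} we illustrate the
argument on the $15$-dimensional algebra of \cite{GZ}.

\section{Preliminaries}\label{sec-prelim}

\subsection{The algebra $\ess$, toral ranks}

The algebra $\ess$ has a basis $e,h,f$ with
\begin{equation}\label{eq-s}
[e,f] = h, \quad [h,e] = e, \quad [h,f] = f .
\end{equation}

For linear operators we have $(X+Y)^2 = X^2 + [X,Y] + Y^2$ and
$[X^2,Y] = [X,[X,Y]]$, and the square of a derivation is a derivation. The letter
$q$ always denotes a sufficiently large power of $2$. By the Jordan
decomposition, $X^q$ is semisimple and has as many distinct nonzero eigenvalues
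as $X$.

The \emph{$2$-closure} of a set of operators is the smallest Lie algebra of
operators containing it and closed under squaring. For a Lie algebra $L$, let
$\widehat L \subseteq \Der(L)$ be the $2$-closure of $\ad L$. A \emph{torus} is an
abelian subalgebra of $\widehat L$ which is closed under squaring and consists of
semisimple operators. If $L$ is simple, then $\widehat L$ is its minimal
$2$-envelope, and the \emph{toral rank} of a subalgebra $H \subseteq L$ is the
largest dimension of a torus in the $2$-closure of $\ad_L H$. For $H = L$ this is
the \emph{absolute toral rank} $\TR(L)$.

\subsection{Counting eigenvalues}

Let $\nu(L)$ be the largest number of distinct nonzero eigenvalues of an operator
from $\widehat L$.

A \emph{filtration} of $L$ is a descending chain of subspaces $L_{(i)}$,
$i \in \mathbb Z$, equal to $L$ for $i \ll 0$ and to $0$ for $i \gg 0$, with
$[L_{(i)},L_{(j)}] \subseteq L_{(i+j)}$. The associated graded algebra is denoted
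by $\gr L$. Ascending filtrations are covered by changing the sign of the index.

\begin{lemma}\label{lem-nu}
Let $L$ be a Lie algebra.
\begin{enumerate}[\upshape(i)]
\item If $L$ is simple and $\TR(L) \le n$, then $\nu(L) \le 2^n - 1$.
\item If $P$ is a subalgebra or a quotient of $L$, then $\nu(P) \le \nu(L)$.
\item For any filtration of $L$, we have $\nu(\gr L) \le \nu(L)$.
\item If $\tau \in \widehat L$ is semisimple and nonzero, then
$\nu(\Ker \tau) < \nu(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $X \in \widehat L$ and $Y = X^q$. The operators $Y^{2^i}$, $i \ge 0$, span
a torus, so $Y, Y^2, Y^4, \dots, Y^{2^n}$ are linearly dependent. Thus $Y$ is
annihilated by a nonzero polynomial of degree at most $2^n$ without constant
term.

(ii) Every operator from $\widehat P$ is induced by one from $\widehat L$.

(iii) Choose a basis $\{x_\alpha\}$ of $L$ adapted to the filtration, with
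$x_\alpha$ of degree $d_\alpha$. For $s \in K$, multiply the coefficient of
$x_\gamma$ in $[x_\alpha,x_\beta]$ by $s^{d_\gamma - d_\alpha - d_\beta}$. Only
nonnegative exponents occur at nonzero coefficients, so we get a bracket which is
polynomial in $s$. It defines an algebra $L(s)$ isomorphic to $L$ for $s \ne 0$,
and to $\gr L$ for $s = 0$.

An operator $X \in \widehat{L(0)}$ is built from the $\ad x_\alpha$ by linear
combinations, commutators and squares. The same expression defines
$X(s) \in \widehat{L(s)}$, polynomial in $s$. Put $Y(s) = X(s)^q$ and
$m = \nu(L)$. Being semisimple, $Y(s)$ has at most $m$ distinct nonzero
eigenvalues if and only if $Y(s), Y(s)^2, \dots, Y(s)^{m+1}$ are linearly
dependent. This is a Zariski closed condition on $s$. It holds for $s \ne 0$,
hence for $s = 0$.

(iv) Put $C = \Ker\tau$. Any operator from $\widehat C$ is the restriction of an
operator $X$ from the $2$-closure of $\ad_L C$. As $X$ commutes with $\tau$, they
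have a common eigenvector, with eigenvalues $\xi$ for $X$ and $\eta \ne 0$ for
$\tau$. The operator $X + \lambda\tau$ agrees with $X$ on $C$, and also has the
eigenvalue $\xi + \lambda\eta$, which can be any element of $K$.
\end{proof}

\subsection{Nilpotent linear algebras}

We recall a standard fact.

\begin{lemma}\label{lem-nilp}
Let $\mathfrak n \subseteq \mathfrak{gl}(E)$ be a nilpotent Lie algebra acting
irreducibly on $E$. Then each nonzero ideal of $\mathfrak n$ contains the
identity operator $1$, and each element of $\mathfrak n$ has only one eigenvalue.
\end{lemma}

\begin{proof}
A nonzero ideal meets the center nontrivially, and $g^q$ commutes with
$\mathfrak n$ for each $g \in \mathfrak n$. Apply Schur's lemma.
\end{proof}

\subsection{Graded algebras of depth $1$}\label{ss-graded}

Let $G = \bigoplus_{i \ge -1} G_i$ be a graded Lie algebra, and $E = G_{-1}$. It
is \emph{transitive} if no nonzero element of $G_i$, $i \ge 0$, commutes with
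$E$. In that case, by induction on $i$, a derivation of degree $0$ is determined
by its restriction to $E$.

For $g \in G_0$, $\varphi \in G_1$ and $u \in E$, write $gu = [g,u]$,
$\varphi(u) = [\varphi,u] \in G_0$, and $Q_u = (\ad u)^2$. Since $[E,E] = 0$,
\begin{equation}\label{eq-sym}
\varphi(u)v = \varphi(v)u, \qquad
Q_u\varphi = \varphi(u)u, \qquad
Q_{u + \lambda v} = Q_u + \lambda^2 Q_v
\end{equation}
for $u,v \in E$, $\lambda \in K$. The derivation $Q_u$ has degree $-2$, so it
kills $G_0$, and $Q_u : G_1 \to E$ is a homomorphism of $G_0$-modules. In
particular, if $E$ is irreducible, then $Q_u G_1$ is either $0$ or $E$.

\section{Zassenhaus subquotients}\label{sec-zass}

Here is our main tool. The idea is to regard $e$ as the derivative $\partial$ in
a Zassenhaus algebra, and its iterated preimages under $\ad e$ as the vector
fields $x^{(i)}\partial$. No properties of Zassenhaus algebras will be assumed.

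\begin{proposition}\label{prop-key}
Let $L$ be a Lie algebra and $m \ge 1$. If $(\ad e)^{2m} f = e \ne 0$ for some
$e,f \in L$, then $\nu(L) \ge 2m+1$.
\end{proposition}

\begin{proof}
Put $\partial = \ad e$. For $i \ge -1$, define a subspace $P_i$ and a linear form
$c_i$ on it by
$$
P_i = \{x \in L \mid \partial^{i+1}x \in Ke\}, \qquad
\partial^{i+1}x = c_i(x)e ,
$$
and put $P_i = 0$ for $i < -1$. Then $P_{i-1} \subseteq \Ker c_i \subseteq P_i$.

Let $x \in P_i$ and $y \in P_j$, where $i$, $j$, $i+j \ge -1$. In the Leibniz
expansion of $\partial^{i+j+1}[x,y]$, only the terms with
$[\partial^{i+1}x,\partial^j y]$ and $[\partial^i x,\partial^{j+1}y]$ can be
nonzero (the first is absent if $j=-1$, the second if $i=-1$). Each of these
brackets equals $c_i(x)c_j(y)e$. Adding their binomial coefficients, we get
\begin{equation}\label{eq-c}
[x,y] \in P_{i+j}, \qquad
c_{i+j}([x,y]) = \binom{i+j+2}{i+1} c_i(x)c_j(y) .
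\end{equation}
Hence $P = \bigcup P_i$ is a subalgebra with an ascending filtration, and
$\bigoplus_i (\Ker c_i)/P_{i-1}$ is an ideal of $\gr P$. Let $Z$ be the quotient
by this ideal. By Lemma~\ref{lem-nu}(ii),(iii), $\nu(Z) \le \nu(L)$.

Since $c_{i-1}(\partial x) = c_i(x)$ for $x \in P_i$, $i \ge 0$, and
$c_{2m-1}(f) = 1$, the nonzero forms are $c_{-1}, \dots, c_n$ for some
$n \ge 2m-1$. So $Z$ has a basis $e_{-1}, \dots, e_n$, normalized by
$c_i(e_i) = 1$, with
$$
[e_i,e_j] = \binom{i+j+2}{i+1} e_{i+j} \qquad \text{for } -1 \le i+j \le n .
$$
If $i,j \le n < i+j$, then $[e_i,e_j] = 0$, and (\ref{eq-c}) shows that
$\binom{i+j+2}{i+1}$ is even.

Let $k$ be the largest odd number not exceeding $n$, so $k \ge 2m-1$. Then
$[e_k,e_{-1}] = e_{k-1}$, $[e_k,e_0] = e_k$, and $[e_k,e_j] = 0$ for $j \ge 2$.
Also $[e_k,e_1] = 0$. This is clear if $k=1$. If $k \ge 3$, then the pair
$(i,j) = (2,k)$ shows that $\binom{k+4}{3}$ is even. As
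$3\binom{k+4}{3} = (k+4)\binom{k+3}{2}$, the coefficient $\binom{k+3}{2}$ in
$[e_k,e_1]$ is even too.

Therefore the operator $(\ad e_{-1})^2 + \ad e_k$ permutes $e_{-1}, \dots, e_k$
in a single cycle:
$$
e_k \mapsto e_{k-2} \mapsto \dots \mapsto e_{-1} \mapsto
e_{k-1} \mapsto \dots \mapsto e_0 \mapsto e_k .
$$
Its eigenvalues include all roots of $\lambda^{k+2} = 1$, and these are distinct
because $k+2$ is odd. Thus $\nu(Z) \ge k+2 \ge 2m+1$.
\end{proof}

\section{Graded algebras with nilpotent zero component}\label{sec-graded}

The next statement takes the place of all information about Hamiltonian algebras.

\begin{proposition}\label{prop-graded}
Let $G = \bigoplus_{i \ge -1} G_i$ be a graded Lie algebra with $G_{-1} \ne 0$
and $\nu(G) \le 3$. Suppose that $G_0$ is nilpotent and equal to $[G_{-1},G_1]$.
Then $G_{-1}$ has a $G_0$-submodule of codimension $1$.
\end{proposition}

\begin{proof}
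\emph{Step 1. Reduction to the transitive irreducible case.}
Let $J_{-1}$ be a maximal proper submodule of $G_{-1}$, and put
$J_i = \{x \in G_i \mid [x,G_{-1}] \subseteq J_{i-1}\}$ for $i \ge 0$. The Jacobi
identity and induction on $i+j$ give $[J_i,G_j] \subseteq J_{i+j}$. Factoring out
the ideal $\bigoplus J_i$, we may assume that $G$ is transitive and that
$E = G_{-1}$ is irreducible; in particular, $G_0 \subseteq \mathfrak{gl}(E)$. We
must show that $\dim E = 1$. Suppose that $\dim E > 1$.

\smallskip
\emph{Step 2. The dimension of $E$ is $2$.}
The nilpotent algebra $G_0$ is not abelian, and its center is $K1$. So there are
$a \in G_0$ and a nonzero linear form $\theta$ on $G_0$ such that
$$
ga + ag = \theta(g)1 \qquad \text{for all } g \in G_0 .
$$
Then $a^2$ commutes with $G_0$, so it is a scalar. Adding a scalar to $a$, we may
assume $a^2 = 0$. Taking $g$ with $\theta(g) = 1$, we see that $\Ker a = aE$, so
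$\dim E = 2\dim aE$.

Since $G_0 = [E,G_1]$, there is $\varphi \in G_1$ for which the linear form
$\ell(u) = \theta(\varphi(u))$ on $E$ is nonzero. For $u,v \in E$, using
(\ref{eq-sym}), we have
$$
\varphi(au)av = a\varphi(au)v + \ell(au)v
= a\varphi(v)au + \ell(au)v = \ell(v)au + \ell(au)v .
$$
The left-hand side is symmetric in $u$ and $v$, so
\begin{equation}\label{eq-four}
\ell(v)au + \ell(au)v = \ell(u)av + \ell(av)u .
\end{equation}
Choose $u$ with $\ell(u) \ne 0$ and $au \ne 0$. If $\dim aE > 1$, choose $v$ such
that $au, av$ are linearly independent. Then so are $u, v, au, av$ (apply $a$ to
a linear relation), contradicting (\ref{eq-four}). Thus $\dim E = 2$.

\smallskip
\emph{Step 3. A forbidden relation.}
By Lemma~\ref{lem-nilp}, all elements of $G_0$ now have trace $0$. A traceless
operator on $E$ which kills a vector $w \ne 0$ maps $E$ into $Kw$. So for
$\varphi \in G_1$,
\begin{equation}\label{eq-line}
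Q_w\varphi = 0 \quad\text{implies}\quad
\varphi(E)w = \varphi(w)E \subseteq Kw .
\end{equation}
As $Kw$ is not invariant under $G_0 = [E,G_1]$, it follows that $Q_w G_1 = E$ for
every $w \ne 0$.

Let $u,v$ be a basis of $E$, and $R$ the kernel of $Q_v : G_1 \to E$. If
$Q_u R = 0$, then by Schur's lemma $Q_u = \lambda^2 Q_v$ on $G_1$ for some
$\lambda \in K$. Then $Q_{u+\lambda v}G_1 = 0$, which is impossible. Hence
$Q_u R = E$, and we can choose $\varphi,\psi \in G_1$ with
$$
Q_v\varphi = 0, \qquad Q_u\varphi = v, \qquad Q_v\psi = u .
$$
Put $b = \varphi(u)$. Then $bu = v$, and $bv \in Kv$ by (\ref{eq-line}). Since
$b$ is traceless, $bv = 0$. So the derivation $(\ad b)^2$ vanishes on $E$, and
by transitivity on $G$. For $e = u + b$ we obtain
$$
(\ad e)^2 = Q_u + \ad v, \qquad (\ad e)^4 = Q_u^2 + Q_v .
$$
Let $f = \psi + [\varphi,\psi] \in G_1 \oplus G_2$. Then $Q_u^2 f = 0$ for degree
reasons, and, $Q_v$ being a derivation,
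$$
(\ad e)^4 f = Q_v f = u + [\varphi,u] = e .
$$
Proposition~\ref{prop-key} gives $\nu(G) \ge 5$, a contradiction.
\end{proof}

\begin{remark}
The model for Step~3 is the Hamiltonian algebra of divided power polynomials in
$x,y$, where $e = y + x^{(2)}$ and $f = y^{(3)} + x^{(2)}y^{(2)}$.
\end{remark}

\section{Simple Lie algebras with a Cartan subalgebra of toral rank $1$}
\label{sec-main}

We can now prove the theorem. Allowing $\TR(L) < 2$ in the statement costs
nothing.

\begin{theorem}[Grishkov--Zusmanovich]\label{th-main}
Let $L$ be a finite-dimensional simple Lie algebra over an algebraically closed
field of characteristic $2$. If $\TR(L) \le 2$ and $L$ has a Cartan subalgebra
$H$ of toral rank $1$, then $L \simeq \ess$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-nu}(i), $\nu(L) \le 3$.

\smallskip
\emph{Step 1. The root space decomposition.}
The semisimple derivations $(\ad h)^q$, $h \in H$, vanish on $H$. So they commute
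with $\ad H$, hence with each other, and generate a torus $T$. On their common
kernel $H$ acts nilpotently. Since $H$ is self-normalizing, this kernel is $H$ by
Engel's theorem. In particular, $T \ne 0$, so $T = Kt$ with $t^2 = t$. Thus
$$
L = H \oplus V, \qquad H = \Ker t, \qquad V = \Ker(t-1) \ne 0 .
$$
We have $[V,V] \subseteq H$, and $[V,V] + V$ is an ideal, so $[V,V] = H$.

\smallskip
\emph{Step 2. The filtration.}
Let $W$ be a maximal proper $H$-submodule of $V$. The subalgebra $H \oplus W$
defines a filtration in the usual way:
$$
L_{(-1)} = L, \quad L_{(0)} = H \oplus W, \quad
L_{(i+1)} = \{x \in L_{(i)} \mid [x,L] \subseteq L_{(i)}\} \quad (i \ge 0) .
$$
It reaches $0$ because $L$ is simple, and it is preserved by every derivation
preserving $L_{(0)}$. The algebra $G = \gr L$ is transitive, and $\nu(G) \le 3$
by Lemma~\ref{lem-nu}(iii). We use the notation of \S\ref{ss-graded}.

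The $H$-module $E = G_{-1} = V/W$ is irreducible. Since $t$ acts on $E$ as $1$,
by transitivity it acts on $G_i$ as multiplication by $i$. Hence $G_0$ is the
image of $H$, $G_1$ is the image of $W \subseteq L_{(1)}$, and $\dim V$ is the sum
of $\dim G_i$ over odd $i$.

Put $I = [V,W]$. This is an ideal of $H$, and its image in $G_0$ is
$I_0 = [E,G_1]$. Applying Proposition~\ref{prop-graded} to the subalgebra
$E \oplus I_0 \oplus G_1 \oplus G_2 \oplus \cdots$ of $G$, we obtain an
\emph{$I$-invariant subspace $N \subset E$ of codimension $1$}.

\smallskip
\emph{Step 3. If $I = H$, then $L \simeq \ess$.}
In this case $N = 0$, so $E = Ku$. By transitivity, $\ad u : G_i \to G_{i-1}$ is
injective for $i \ge 0$. If $G_3 \ne 0$, then $u \in (\ad u)^4 G_3$, and
$\nu(G) \ge 5$ by Proposition~\ref{prop-key}. So $G_i = 0$ for $i \ge 3$, and
$\dim V \le 2$. As $H = [V,V] \ne 0$, the algebra $L$ has a basis
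$e \in V \setminus W$, $f \in W$, $h = [e,f]$.

By Step~1, $\ad h$ has a single eigenvalue on $V$, and it is nonzero. Rescaling
$e$, we get $[h,f] = f$ and $[h,e] = e + \mu^2 f$ for some $\mu \in K$. The basis
$e + \mu h$, $h + \mu f$, $f$ then satisfies (\ref{eq-s}).

\smallskip
From now on we assume $I \ne H$, and derive a contradiction.

\smallskip
\emph{Step 4. The ideal $I$ has codimension $1$ in $H$.}
A linear form $\chi$ on $H$ vanishing on $I + [H,H]$ defines an $H$-invariant
alternating form on $E$:
$$
\omega(x + W, y + W) = \chi([x,y]) \qquad (x,y \in V) .
$$
The map $\chi \mapsto \omega$ is injective, since $[V,V] = H$. By Schur's lemma,
a nonzero invariant bilinear form on $E$ is nondegenerate and unique up to a
scalar. So the commutant of the nonzero nilpotent algebra $H/I$ has codimension
$1$. A nilpotent Lie algebra is generated by any complement to its commutant,
hence $H = I \oplus Kd$ for some $d$. Fix $\chi \ne 0$ and the corresponding
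nondegenerate form $\omega$.

\smallskip
\emph{Step 5. We have $Q_u G_1 = 0$ for $u \in N$, and $Q_u G_1 = E$ for
$u \in E \setminus N$.}
If $u \in N$, then the submodule $Q_u G_1$ lies in $I_0 u \subseteq N$, so it is
zero.

Next, $I_0 \ne 0$. Otherwise $E$ would be irreducible under the single operator
$d$, hence $1$-dimensional, and $\omega$ would vanish. So $1 \in I_0$ by
Lemma~\ref{lem-nilp}, and $\varphi(v)w \notin N$ for some $\varphi \in G_1$ and
$v,w \in E$. On the other hand, $\varphi(v)w = \varphi(w)v$ lies in $N$ whenever
$v$ or $w$ does. If $u \notin N$, then $E = Ku \oplus N$, and we conclude that
$\varphi(u)u \notin N$. Thus $Q_u G_1 = E$.

\smallskip
\emph{Step 6. There is $u \in N$ with $\omega(u,du) \ne 0$.}
Let $Kz$ be the line orthogonal to $N$ with respect to $\omega$. It is
$I$-invariant. Since $[I,d] \subseteq I$, the span of $z, dz, d^2z, \dots$ is
$H$-invariant, so it is $E$. Let $j$ be the least index with
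$\omega(z,d^jz) \ne 0$. As $\omega(z,d^{2i}z) = \omega(d^iz,d^iz) = 0$ for all
$i$, the index $j$ is odd, say $j = 2i+1$. Put $u = d^iz$. Then $\omega(z,u) = 0$
by minimality of $j$, so $u \in N$, and $\omega(u,du) = \omega(z,d^jz) \ne 0$.

\smallskip
\emph{Step 7. The contradiction.}
Write $u = x + W$ with $x \in V$, and let $D = (\ad x)^2 \in \widehat L$. This
derivation preserves $H$ and $V$, so it commutes with $t$. Since $Q_u G_1 = 0$,
it preserves $W$, and therefore $I = [V,W]$. Moreover,
$$
\chi(Dd) = \chi([x,[x,d]]) = \omega(u,du) \ne 0 ,
$$
so $D$ acts on the line $H/I$ by a nonzero scalar.

The eigenvectors of $D^q$ span $E$. Choose one, $e$, outside $N$, with eigenvalue
$\lambda$, and put $\tau = D^q + \lambda t \in \widehat L$. This derivation is
semisimple, and is nonzero on $H$. It preserves the filtration, so it induces a
semisimple derivation of $G$, whose kernel is $\gr(\Ker\tau)$ and contains $e$.
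The map $Q_e : G_1 \to E$ commutes with $\tau$, and is surjective by Step~5. Hence
$(\ad e)^2 f = e$ for some $f \in G_1$ with $\tau f = 0$. Now
Proposition~\ref{prop-key} and Lemma~\ref{lem-nu}(iii),(iv) give
$$
3 \le \nu(\gr(\Ker\tau)) \le \nu(\Ker\tau) < \nu(L) \le 3 ,
$$
which is absurd.
\end{proof}

We also recover \cite[Theorem 6.5]{Sk}, which is one of the inputs in \cite{GZ}.

\begin{corollary}[Skryabin]
Every simple Lie algebra over $K$ has absolute toral rank at least $2$.
\end{corollary}

\begin{proof}
Let $L$ be simple with $\TR(L) \le 1$. The argument of Step~1 shows that any
Cartan subalgebra of $L$ has nonzero toral rank, hence toral rank $1$. So
$L \simeq \ess$. But $(\ad e)^2 f = e$ in $\ess$, so $\nu(\ess) \ge 3$, contrary to
Lemma~\ref{lem-nu}(i).
\end{proof}

\section{On the $15$-dimensional Skryabin algebra}\label{sec-15}

Without the bound on $\TR(L)$, the case $I \ne H$ does occur. The $15$-dimensional
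simple algebras of \cite[\S\S 5--6]{GZ} provide an example. By \cite{GGRZ}, they
are all isomorphic to an algebra constructed by Skryabin, which has absolute toral
rank $4$. In the notation of \cite{GZ}, with both parameters equal to zero, it is
a filtered deformation of
$\ess \otimes \mathcal O_1(2) + g \otimes \langle 1,x \rangle + K\partial$, and
the objects of Steps~4--7 are
$$
E = e \otimes \mathcal O_1(2), \quad d = \partial, \quad
z = e \otimes x^{(3)}, \quad u = e \otimes x^{(2)}, \quad
\tau = \big(\ad (e \otimes x^{(2)})\big)^2 .
$$
The tables in \cite[\S 2]{GGRZ} confirm that $\tau^2 = \tau$, that
$\tau(\partial) = \partial$, and that $\tau$ kills $\ess \otimes 1$. The same
square appears in one of the generators of the torus found in \cite{GZ}. Steps~6
and~7 locate it without any multiplication table, which is why the deformations
need not be computed. Accordingly, our argument does not reproduce the cohomology
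formulas of \cite{GZ} or its list of deformations.

\end{document}
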